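\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\vskip 0.8cm\noindent{\bf #1}\par\nobreak\vskip 0.4cm}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }
\begin{document}
\begin{center}
{\bf Asymptotic stability of bright solitary waves of the cmKdV and GNLS equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every sech solitary wave of the nonintegrable complex modified KdV (cmKdVI) equation is asymptotically stable in the energy space under complex perturbations. We prove the same for the generalized nonlinear Schr\"odinger (GNLS) equation at every speed greater than $1/3$. If the perturbation decays exponentially ahead of the pulse, the convergence is exponentially fast on a half-line that the pulse outruns, and for this property the threshold $1/3$ is sharp. The proof uses a Bogomolny-type auxiliary field and a virial functional with an explicit rank-two correction.
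\end{abstract}

\head{1. Introduction}

Since the work of Zakharov and Shabat \cite{ZS}, the long-time behaviour of pulses in integrable media has been accessible through inverse scattering. This tool is not available for the cmKdVI equation of lower-hybrid waves \cite{KSC}, or for the GNLS equation of optical pulses with third-order dispersion and self-steepening \cite{KH}. These equations are the cases $\nu=0$ and $\nu=1$ of
$$u_t=(i\nu-\partial_x)\left(u_{xx}+2|u|^2u\right),\qquad \nu\in\mathbb R.\eqno(1)$$
More generally, a Galilean transformation takes $q_t+q_{xxx}+2(|q|^2q)_x=i(\alpha q_{xx}+2\beta|q|^2q)$ to (1) with $\nu=(3\beta-\alpha)/2$.

Pal, Choudhuri and Talukdar \cite{PCT} sought conditions under which the two equations support solitary waves, using an amplitude-phase ansatz. As we check in Sec.~2, the localized solutions of that form are exactly the known waves \cite{GT,AMW}
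$$S(t,x)=e^{i(\nu\lambda^2t+\gamma_0)}Q_\lambda(x-\lambda^2t-\xi_0),\qquad Q_\lambda(x)=\lambda\sech\lambda x,\quad\lambda>0.\eqno(2)$$
Their orbital stability follows from Weinstein's argument \cite{W}. It is harder to decide whether a perturbed pulse settles down to one of them, because these waves resonate with linear radiation. Computations of Gromov, Piskunova and Tyutin \cite{GPT} suggested that it does. Yang \cite{Y} obtained such relaxation by perturbation theory near the integrable Hirota equation, and left open the optical case, which is (1). Pelinovsky and Yang \cite{PY} explained the relaxation by a resonance pole of the linearized problem, which they approximated asymptotically and numerically. Theorems on asymptotic stability are known for real KdV-type equations \cite{PW,MM,GPR}, for the Hirota equation \cite{MF}, and for some second-order NLS equations, see e.g.\ \cite{M}. To our knowledge there is none for complex solutions of (1).

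Linear waves $e^{i(\kappa x-\Omega t)}$ of (1) have group velocity $\Omega'(\kappa)=2\nu\kappa-3\kappa^2$, whose maximum is $\nu^2/3$. We shall prove asymptotic stability at every speed above this value.

\medskip\noindent{\bf Theorem.} {\it Let $\nu\in\mathbb R$, $\lambda>0$ and $v<\lambda^2$. For a solution of (1) with initial value $u_0\in H^1(\mathbb R;\mathbb C)$ put
$$\delta=\|u_0-Q_\lambda\|_{H^1},\qquad N_a=\delta+\|e^{ax}(u_0-Q_\lambda)\|_{H^1}.$$
If $v>\nu^2/3$, there are $a,b,C,\delta_0>0$ such that (i) and (ii) hold whenever $\delta\le\delta_0$.

(i) There are $\lambda_+$ with $|\lambda_+-\lambda|\le C\delta$ and $C^1$ functions $\xi,\gamma$ such that, as $t\to+\infty$, $\dot\xi\to\lambda_+^2$, $\dot\gamma\to\nu\lambda_+^2$ and
$$\|u(t)-e^{i\gamma(t)}Q_{\lambda_+}(\cdot-\xi(t))\|_{H^1(x>vt)}\to0.\eqno(3)$$

(ii) If $N_a<\infty$, there is a wave $S_+$ of the form (2) such that
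$$\|u(t)-S_+(t)\|_{H^1(x>vt)}\le Ce^{-bt}N_a,\qquad t\ge0.\eqno(4)$$

(iii) If instead $v<\nu^2/3$, then (ii) is false for every choice of $a,\delta_0>0$, even with $Ce^{-bt}$ replaced by an arbitrary function $\omega(t)\to0$.}
\medskip

Thus (ii) holds for some $v<\lambda^2$ if and only if $3\lambda^2>\nu^2$. In Sec.~2 we introduce an auxiliary field which vanishes on the waves (2) and derive its evolution equation. In Sec.~3 we construct a virial form for this field and show that it is positive in the whole range $3\lambda^2>\nu^2$. We prove the theorem in Sec.~4 and summarize in Sec.~5.

\head{2. Derivation of the equation for an auxiliary field}

We write $\ip fg=\Re\int f\bar g$ and $\|f\|^2=\ip ff$. We use the following known result \cite{L,S,C}. Equation (1) is globally well posed in $H^1$. The solution depends continuously on $u_0$ in $C([0,t_1];H^1)$ for each $t_1$, and higher Sobolev regularity persists. The quantities $M=\|u\|^2$ and $E=\int(|u_x|^2-|u|^4)$ are conserved.

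We first settle which waves the ansatz of \cite{PCT} gives. For $u=W(x-ct)e^{i(\kappa x-\Omega t)}$ with $W$ real and nonconstant, (1) splits into
$$W'''+6W^2W'=c_1W',\qquad(\nu-3\kappa)W''+2(\nu-\kappa)W^3=c_2W,\eqno(5)$$
with constants $c_1,c_2$. Eliminating $W'''$ shows that $12\kappa W^2W'$ is a constant multiple of $W'$, so $\kappa=0$. The decaying solutions are then (2). The first equation in (5) also excludes $W=A\tanh Bx$, for which $W''+2W^3=2(1+B^2/A^2)W^3-2B^2W$. Hence the dark profiles listed in \cite{PCT}, and the bright ones with nonzero carrier wave number, do not solve (1). For $\nu=0$ this is contained in \cite{AMW}.

Now let $u$ be a smooth solution, $\rho=|u|^2$ and $j=\Im(\bar uu_x)$. Given a real function $h(t)$, define
$$m=\int_{-\infty}^x\rho\,dx'-h(t),\qquad Z=u_x+mu.\eqno(6)$$
Note that $j=\Im(\bar uZ)$. For $h=M/2$ the field $Z$ vanishes on (2), and an integration by parts gives
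$$\|Z\|^2=E+M^3/12=E(u)-E(Q_{M/2}).\eqno(7)$$
This is the known Bogomolny form of the NLS energy \cite{OR}. The idea of evolving a Bogomolny field as a new unknown has been used for self-dual gauge theories \cite{KKO}.

Since $iju=\rho u_x-\frac12\rho_xu$, equation (1) gives
$$u_t=i\nu(u_{xx}+2\rho u)-(u_{xxx}+6\rho u_x)+4iju,$$
$$m_t=-2\nu j-(\rho_{xx}-3|u_x|^2+3\rho^2)-\dot h.\eqno(8)$$
Using $m_x=\rho$ and expanding the derivatives of $Z$, one finds
\begin{gather*}
i(\partial_x+m)(u_{xx}+2\rho u)-2ju=i(Z_{xx}+2\rho Z),\\
(\partial_x+m)(u_{xxx}+6\rho u_x)+(\rho_{xx}-3|u_x|^2+3\rho^2)u\\
=Z_{xxx}+3\rho Z_x+3\bar uu_xZ.
\end{gather*}
We insert these identities and (8) into $Z_t=(\partial_x+m)u_t+m_tu$ to obtain
$$Z_t={\cal L}[u]Z-\dot h\,u,\eqno(9)$$
where
$${\cal L}[u]f=-f_{xxx}-3\rho f_x-3\bar uu_xf+i\nu(f_{xx}+2\rho f)+4i\left(jf+u\,\partial_x\Im(\bar uf)\right).$$
Because $\bar uu_x=\frac12\rho_x+ij$, the real-linear operator ${\cal L}[u]$ is skew-symmetric. Multiplying (9) by $2\Phi(x)\bar Z$, with $\Phi$ real and bounded together with its derivatives, we get
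$$\begin{aligned}\frac d{dt}\int\Phi|Z|^2={}&-\int\Phi'\left[3|Z_x|^2-2\nu\Im(\bar ZZ_x)-3\rho|Z|^2+4j^2\right]\\
&+\int\Phi'''|Z|^2-2\dot h\ip{\Phi u}Z.\end{aligned}\eqno(10)$$

\head{3. Virial form and its positivity}

The scaling $u\mapsto\lambda^{-1}u(\lambda^{-3}t,\lambda^{-1}x)$ replaces $\nu$ by $\nu/\lambda$, so from now on $\lambda=1$. Let $y$ be the coordinate centred on the pulse, $s=\sech y$ and $T=\tanh y$. For a complex function $z$ we always write $z=r+ip$ with $r,p$ real.

In the frame of the pulse, the linearization of (9) with constant $h$ is $z_t={\cal A}_0z$, where ${\cal A}_0={\cal L}[s]+\partial_y-i\nu$. For real $\chi$,
$$-{\cal A}_0(i\chi)=\nu(\chi''-\chi+2s^2\chi)+i\left(\chi'''-\chi'-s(s\chi)'\right).$$
In particular,
$$-{\cal A}_0(is)=8is^3T,\qquad-{\cal A}_0(iys)=-2\nu sT+i(2s-7s^3+8ys^3T).\eqno(11)$$
By (10) and (11), the derivative of $\int y|z|^2-\frac12\ip ps\ip p{ys}$ along the linear flow is $-G_\nu(z)$, where
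$$\begin{aligned}G_\nu(z)={}&F_\nu(z)+4\|sp\|^2+4\ip p{s^3T}\ip p{ys}\\
&+\tfrac12\ip ps\left[\ip p{2s-7s^3+8ys^3T}-2\nu\ip r{sT}\right],\\
F_\nu(z)={}&\int\left[3|z'|^2-2\nu\Im(\bar zz')+(1-3s^2)|z|^2\right].\end{aligned}\eqno(12)$$
We shall show that for each $\nu^2<3$ there is $c>0$ such that
$$G_\nu(z)\ge c\|z\|_{H^1}^2\quad\hbox{for all }z\in H^1\hbox{ with }\ip rs=0.\eqno(13)$$
The integrals needed are
$$\int s^2=2,\quad\int s^4=\frac43,\quad\int s^6=\frac{16}{15},\quad\int ys^2T=1,\quad\int ys^4T=\frac13,$$
$$\int y^2s^2=\frac{\pi^2}6,\quad\int y^2s^4=\frac{\pi^2-6}9,\quad\int y^2s^4T^2=\frac{\pi^2}{45}.$$

\step{Reduction to the threshold.}
Put $k=1/\sqrt3$ and $Dz=z'-ikz$. It suffices to prove $G_{\sqrt3}(z)\ge c\|Dz\|^2$ when $\ip rs=0$. Indeed, $G_\nu$ is affine in $\nu$ and $G_{-\nu}(z)=G_\nu(\bar z)$, so this gives
$$G_\nu(z)\ge\tfrac c2(1-k|\nu|)\left(\|Dz\|^2+\|D\bar z\|^2\right)=c(1-k|\nu|)\left(\|z'\|^2+\tfrac13\|z\|^2\right).$$
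For $\nu=\sqrt3$ the form $F_\nu$ is $F(z)=3\|Dz\|^2-3\|sz\|^2$. It satisfies $F(is)=0$, and its bilinear form satisfies $F(z,is)=2\nu\ip r{sT}+\ip p{3s^3-2s}$. The square bracket in $G_\nu$ therefore equals $-F(z,is)+\ip p{8ys^3T-4s^3}$. Expanding, we find that $G_{\sqrt3}(z+\frac i2\ip pss)$ equals
$$H(z)=F(z)+4\|sp\|^2+8\ip ps\ip p{ys^3T}+4\ip p{s^3T}\ip p{ys}.\eqno(14)$$
This substitution is invertible and leaves $r$ unchanged. So it is enough to prove
$$H(z)\ge c\left(\|Dz\|^2+\ip ps^2\right)\quad\hbox{when }\ip rs=0.\eqno(15)$$

\step{A Poincar\'e inequality.}
Write $d=\|Dz\|$. We claim that
$$F(z)\ge d^2-\frac{14}3\left|\int s^3z\right|^2.\eqno(16)$$
Expand $\zeta=e^{-iky}z=\sum\zeta_n\ell_n(T)$ in the orthonormal Legendre polynomials on $[-1,1]$. Since $dT=s^2dy$, we have $\|sz\|^2=\sum|\zeta_n|^2$ and $d^2=\|\zeta'\|^2\ge\sum n(n+1)|\zeta_n|^2$. Hence
$$F(z)-d^2\ge-3|\zeta_0|^2+|\zeta_1|^2+9\sum_{n\ge2}|\zeta_n|^2.$$
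Also $\int s^3z=\sum\sigma_n\zeta_n$, where $\sigma_n=\int s^3e^{iky}\ell_n(T)\,dy$. Here $\sum|\sigma_n|^2=\frac43$, $|\sigma_0|^2=\sigma^2/2$ and $|\sigma_1|^2=\sigma^2/18$, with
$$\sigma=\int s^3e^{iky}dy=\frac{2\pi}3\sech\frac\pi{2\sqrt3}.$$
By the Cauchy--Schwarz inequality,
$$\frac{\sigma^2}2|\zeta_0|^2\le\left[\frac3{14}+\frac{\sigma^2}{18}+\frac19\Big(\frac43-\frac{5\sigma^2}9\Big)\right]\left[\frac{14}3\Big|\int s^3z\Big|^2+|\zeta_1|^2+9\sum_{n\ge2}|\zeta_n|^2\right].$$
The first bracket is at most $\sigma^2/6$ if $\sigma^2\ge411/196$. This holds because $\cosh(\pi/2\sqrt3)<1.441$, so that $\sigma>1.45$. Thus (16) is proved.

We shall also use the following identities, which hold for real $\chi$ by integration by parts:
$$\ip p{\chi''+\tfrac13\chi}=\ip{Dz}{k\chi-i\chi'},\qquad\ip r{\chi''+\tfrac13\chi}=-\ip{Dz}{\chi'+ik\chi}.\eqno(17)$$
Both sides of (15) split over the two parity classes below, so we treat these separately.

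\step{The case of $r$ odd and $p$ even.}
The last term of (14) vanishes. Put $A=\ip p{s^3}$ and $P=\ip ps$, and write $sp=\frac34As^2+q$ with $q\perp s^2$. Then
$$4\|sp\|^2+8P\ip p{ys^3T}=3A^2+2PA+4\|q\|^2+8P\ip q{ys^2T-\tfrac14s^2}.$$
Since $\|ys^2T-\frac14s^2\|^2=\frac{\pi^2}{45}-\frac1{12}<\frac5{36}$, this is at least $3A^2+2PA-\frac59P^2$. The first identity in (17) with $\chi=s$ gives
$$P=\tfrac32(A+\tau),\qquad\tau=\tfrac12\ip{Dz}{ks+isT},\qquad\tau^2\le\tfrac13d^2.$$
Together with (16) we obtain
$$H(z)\ge d^2+\tfrac1{12}A^2+\tfrac12A\tau-\tfrac54\tau^2\ge\tfrac13d^2+\tfrac1{12}(A+3\tau)^2.\eqno(18)$$
The right side controls $d^2+P^2$, which gives (15) in this case.

\step{The case of $r$ even and $p$ odd.}
Now $\ip ps=0$. Put $X=\ip p{s^3T}$, $\chi=\frac34ys+\frac98sT$ and
$$f_1=\tfrac k2(-sT+iks),\qquad f_2=\tfrac13(f_1+is^3),\qquad f_3=k\chi-i\chi'.$$
From (17), the constraint $\ip rs=0$ and the identity $\ip{Dz}{is^3}=3X-k\ip r{s^3}$ we get
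$$k\ip r{s^3}=\ip{Dz}{f_1},\qquad X=\ip{Dz}{f_2},$$
$$\ip p{ys}=\tfrac32\ip p{ys^3}+\tfrac{27}4X+\ip{Dz}{f_3}.$$
Write $sp=\frac{15}4Xs^2T+q$ with $q\perp s^2T$. Since $\|ys^2-\frac54s^2T\|^2=\frac{\pi^2-6}9-\frac5{12}<0.02$,
$$4\|sp\|^2+6X\ip p{ys^3}+27X^2=\tfrac{99}2X^2+4\|q\|^2+6X\ip q{ys^2-\tfrac54s^2T}\ge49X^2.$$
With (16) this yields
$$H(z)\ge d^2-14\ip{Dz}{f_1}^2+49X^2+4X\ip{Dz}{f_3}.\eqno(19)$$
We have $\|\chi\|^2=\frac{3\pi^2+81}{32}$ and $\|\chi'\|^2=\frac{\pi^2}{32}+\frac{519}{160}$, and the Gram matrix of the $f_i$ is
$$\left(\ip{f_i}{f_j}\right)=\begin{pmatrix}\frac19&\frac19&-\frac12\\[3pt]\frac19&\frac{73}{405}&-\frac{43}{60}\\[3pt]-\frac12&-\frac{43}{60}&\frac{\pi^2}{16}+\frac{327}{80}\end{pmatrix}.\eqno(20)$$
Let $e_1=f_1-\frac35f_2$, $e_2=f_3+4f_2$ and $\eta_i=\ip{Dz}{e_i}$. Then
\begin{gather*}
14\ip{Dz}{f_1}^2=14(\tfrac35X+\eta_1)^2\le21X^2+\tfrac{56}3\eta_1^2,\\
4X\ip{Dz}{f_3}=-16X^2+4X\eta_2\ge-28X^2-\tfrac13\eta_2^2.
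\end{gather*}
Hence $H(z)\ge d^2-\frac{56}3\eta_1^2-\frac13\eta_2^2$. By (20),
$$\|e_1\|^2=\tfrac{16}{375},\qquad\|e_2\|^2<1.86,\qquad\ip{e_1}{e_2}=-\tfrac{157}{2700}.$$
The Gram matrix of $\sqrt{56/3}\,e_1$ and $e_2/\sqrt3$ thus has diagonal entries below $0.8$ and off-diagonal entries of modulus below $0.15$. Its norm is below $0.95$, so $H(z)\ge d^2/20$. This completes the proof of (15), and hence of (13).

\head{4. Asymptotic stability of the solitary waves}

We use a small number $0<a\le1/8$. Until $a$ is fixed, the constants $c,C$ are independent of $a$, of $\delta$ and of the weights. We derive the virial inequalities for smooth solutions. Their time-integrated forms with bounded weights pass to $H^1$ solutions by continuous dependence on the data.

\step{Modulation.}
Weinstein's inequality \cite{W} says that, near the orbit of $Q_{M/2}$ under translations and phase rotations, the squared $H^1$ distance from $u$ to that orbit is at most $C(E(u)-E(Q_{M/2}))$. By (7) this conserved quantity is $O(\delta^2)$, so $u(t)$ stays within $C\delta$ of the orbit. The implicit function theorem gives $C^1$ functions $\mu,\xi,\gamma$ with
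$$U(t,y):=e^{-i\gamma}u(t,y+\xi)=Q_\mu+w,\qquad w\perp Q_\mu,\ Q_\mu',\ iQ_\mu,\eqno(21)$$
and $\|w\|_{H^1}+|\mu-1|+|\xi(0)|+|\gamma(0)|\le C\delta$. Put $z(t,y)=e^{-i\gamma}Z(t,y+\xi)$. For $h=M/2$ we have $\|z\|\le C\delta$, and changing $h$ adds a real multiple of $U$ to $z$. Since $\ip U{Q_\mu}=2\mu$, we can fix $h(t)$ so that
$$\ip z{Q_\mu}=0,\qquad|h-1|+\|z\|\le C\delta.\eqno(22)$$

\step{The auxiliary field controls the perturbation.}
Call a bounded positive weight $\phi$ admissible if $\phi(0)=1$ and $|\phi'|\le a\phi$. We claim that for small $a$ and $\delta$ every admissible weight satisfies
$$\|\phi w\|_{H^1}\le C\|\phi z\|.\eqno(23)$$
Regard $m$ as a function of $y$ and set $n=m-\mu\tanh\mu y$. Then
$$z=w'+mw+nQ_\mu,\qquad n'=\Re\left((U+Q_\mu)\bar w\right),\qquad\|n\|_\infty\le C\delta.\eqno(24)$$
For $(f,n_0)\in H^1\times\mathbb R$ define
$${\cal T}(f,n_0)=f'+Tf+s\Big(n_0+2\int_0^ys\Re f\Big).$$
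The equation ${\cal T}=0$ is a real first-order system of dimension three. Its solutions are spanned by $(is,0)$, $(s',1)$ and $((ys)',0)$, and no nonzero solution has $f\perp s,s',is$. Moreover $\|f'+Tf\|^2=\|f\|_{H^1}^2-2\|sf\|^2$, while $f\mapsto sf$ and the last term of $\cal T$ are compact maps into $L^2$. A weak compactness argument therefore gives
$$\|f\|_{H^1}+|n_0|\le C\left(\|{\cal T}(f,n_0)\|+|\ip fs|+|\ip f{s'}|+|\ip f{is}|\right).$$
Take $f=\phi w$ and $n_0=n(0)$. By (21), the three scalar products are $O(a+\delta)\|f\|$. By (24),
$${\cal T}(f,n_0)-\phi z=\Big(\frac{\phi'}\phi+T-m\Big)f+n_0(s-\phi Q_\mu)+\Re\int_0^yK(y,y')\bar f(y')\,dy',$$
where
$$K(y,y')=2s(y)s(y')-\frac{\phi(y)}{\phi(y')}Q_\mu(y)(U+Q_\mu)(y').$$
For $y'$ between $0$ and $y$ we have $|\phi(y)/\phi(y')-1|\le a|y|e^{a|y|}$, so $|K|\le C(a+\delta)e^{-|y|/2}$. Thus $\|{\cal T}(f,n_0)-\phi z\|\le C(a+\delta)(\|f\|+|n_0|)$. Absorbing the small terms proves (23).

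\step{Motion of the parameters.}
Let $g(t)=\|\sech(ay)z\|$. Then $g\le C\delta$, and $g\le2\|\phi z\|$ for every admissible $\phi$. We have
$$U_t=(i\nu-\partial_y)(U''+2|U|^2U-\mu^2U)+(\dot\xi-\mu^2)U'-i(\dot\gamma-\nu\mu^2)U.$$
Here $U''+2|U|^2U-\mu^2U=L_\mu w+O(|w|^2)$, where $L_\mu$ is symmetric and annihilates $Q_\mu'$ and $iQ_\mu$. We pair the equation with $Q_\mu'$, $iQ_\mu$ and $Q_\mu$, and use (21). In the last pairing the left side is $\dot\mu(1+O(\delta))$, and only the $O(|w|^2)$ term survives on the right. With (23) this gives
$$|\dot\xi-\mu^2|+|\dot\gamma-\nu\mu^2|\le C\|e^{-|y|/4}w\|\le Cg,\qquad|\dot\mu|\le Cg^2.\eqno(25)$$
By (9), $z_t={\cal A}z-\dot hU$ with the skew-symmetric operator ${\cal A}={\cal L}[U]+\dot\xi\partial_y-i\dot\gamma$. Differentiating (22), we find
$$2\mu\dot h=-\ip z{{\cal A}Q_\mu}+\dot\mu\ip z{\partial_\mu Q_\mu}.$$
Since $({\cal L}[Q_\mu]+\mu^2\partial_y-i\nu\mu^2)Q_\mu=0$, we have $|{\cal A}Q_\mu|\le Ce^{-|y|/2}(|w|+|w'|+g)$. Hence, by (23),
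$$|\dot h|\le Cg^2.\eqno(26)$$

\step{Local decay.}
Assume $\nu^2/3<v<1$. For $0<\epsilon\le1$ take
$$\phi=\frac{(1+\epsilon)e^{ay}}{1+\epsilon e^{2ay}},\qquad\Phi=\int_{-\infty}^y\phi^2=\frac{(1+\epsilon)^2e^{2ay}}{2a(1+\epsilon e^{2ay})}.$$
Both $\phi$ and $\sqrt{\Phi/\Phi(0)}$ are admissible. Also $|\Phi'''|\le4a^2\phi^2$ and $\phi^2\le2a\Phi$. Define
$$J=\int\Phi|z|^2,\qquad V=J-\tfrac12\ip ps\ip p{ys}.\eqno(27)$$
Then $|V-J|\le C\|\phi z\|^2\le CaJ$, so $J/2\le V\le2J$ for small $a$. Applying a virial estimate to a transformed unknown follows the strategy of Martel and Merle \cite{MM,M}.

The derivative $\dot J$ is given by (10), with the extra term $-\dot\xi\int\phi^2|z|^2$ from the moving frame. In it we use $\dot\xi=1+O(\delta)$, $\rho=s^2+O(\delta)$ and $j=sp+O(\delta)|z|$. For $\chi=s$ or $\chi=ys$ we have $|({\cal A}-{\cal A}_0)(i\chi)|\le Ce^{-|y|/2}(\delta+|w'|)$, and so
$$\frac d{dt}\ip p\chi=-\ip z{{\cal A}_0(i\chi)}+O(\delta)\|\phi z\|.$$
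Replacing $z$ by $\phi z$ in these scalar products costs $O(a)\|\phi z\|$. So does replacing $\phi z'$ by $(\phi z)'$ in $L^2$. By (11) and (12),
$$\dot V=-G_\nu(\phi z)+O(a+\delta)\|\phi z\|_{H^1}^2-2\dot h\ip{\Phi U}z.$$
From (22), $|\ip{\phi z}s|\le C(a+\delta)\|\phi z\|$. Hence (13) applies to $\phi z$ with a smaller constant. From $\Phi\le2e^{2ay}/a$ and (23),
$$|\ip{\Phi U}z|\le\|\Phi Q_\mu\|\,\|z\|+\|\sqrt\Phi\,w\|\,\|\sqrt\Phi\,z\|\le C\delta/a+CJ.$$
Choose $v_1\in(\nu^2/3,v)$. Fix $a$ small, with $8a^2\le v_1-\nu^2/3$, and then take $\delta_0$ small in terms of $a$ and $v$. Using (26), we arrive at
$$\dot V\le-c\|\phi z\|_{H^1}^2+Cg^2V,\eqno(28)$$
uniformly in $\epsilon$. Constants may now depend on $a$.

For $\epsilon=1$ we have $\phi=\sech ay$ and $V\le C\delta^2$. The last term of (28) is then absorbed, and
$$\int_0^\infty g^2dt\le C\delta^2.\eqno(29)$$
By (25), $\mu(t)$ converges to some $\lambda_+$ with $|\lambda_+-1|\le C\delta$.

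Suppose next that $N_a<\infty$, and put $I(t)=\|e^{ay}z\|^2$. By (24), $I(0)\le CN_a^2$. We apply Gronwall's lemma to (28), using (29), and let $\epsilon\to0$. The result is
$$I(t_2)+\int_{t_1}^{t_2}I\,dt\le CI(t_1),\qquad0\le t_1\le t_2.$$
Therefore $(t_2-t_1)I(t_2)\le C\int_{t_1}^{t_2}I\,dt\le C^2I(t_1)$. So $I$ is at least halved over each interval of length $2C^2$, and for some $b>0$
$$g(t)^2\le4I(t)\le CN_a^2e^{-2bt}.\eqno(30)$$

\step{Decay on the half-line.}
We use a monotonicity argument as in \cite{MM}. Let $\Theta(x)=(1+e^{-2ax})^{-1}$. We have
$$|\Theta'''|\le4a^2\Theta',\qquad3|Z_x|^2-2\nu\Im(\bar ZZ_x)\ge-\tfrac13\nu^2|Z|^2,\qquad\rho\le2Q_\mu(y)^2+C\delta^2.$$
By (10), (26) and the choice of $a$, for every $x_0$,
$$\frac d{dt}\int\Theta(x-x_0-v_1t)|Z|^2dx\le Cg^2.$$
Fix $0\le t_0\le t$, take $x_0=(v-v_1)t$ and integrate over $[t_0,t]$. Since $\Theta$ is increasing,
$$\int\Theta(x-vt)|Z(t)|^2\le\int\Theta(x-(v-v_1)t)|Z(t_0)|^2+C\int_{t_0}^\infty g^2.\eqno(31)$$
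By (23) with $\phi^2=\Theta(y+\xi-vt)/\Theta(\xi-vt)$, the left side is at least $c\|w(t)\|^2_{H^1(y>vt-\xi)}$.

Letting $t\to\infty$ and then $t_0\to\infty$ in (31), we see from (29) that this norm tends to zero. Together with $\mu\to\lambda_+$, this is (3). Since $vt-\xi\to-\infty$, also $\|e^{-|y|/4}w\|\to0$, and (25) gives the limits of $\dot\xi$ and $\dot\gamma$. This proves (i).

For (ii), take $t_0=(v-v_1)t/2$ in (31). Since $\xi(t_0)\le1+2t_0$, the first term on the right is at most $e^{2a}I(t_0)$. By (30), and after reducing $b$,
$$\|w(t)\|_{H^1(y>vt-\xi)}\le CN_ae^{-bt}.$$
By (25) and (30), the functions $\mu$, $\xi-\lambda_+^2t$ and $\gamma-\nu\lambda_+^2t$ converge with errors $O(N_ae^{-bt})$. Their limits define $S_+$, and (4) follows.

\step{Sharpness of the threshold.}
To prove (iii), choose $v<v_2<v_3<\min(1,\nu^2/3)$. Let $\psi\ne0$ solve $\psi_t={\cal L}[0]\psi$, with smooth Fourier transform compactly supported in $\{v_2<\Omega'<v_3\}$. By nonstationary phase, for all $l$ and $t\ge0$,
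$$|\psi|+|\psi_x|\le C_l\left(1+{\rm dist}(x,[v_2t,v_3t])\right)^{-l}.\eqno(32)$$
Choose $f\in C_c^\infty$ with $\ip{f'-f}{\psi(0)}=1$. For large $R$ and small $\eta>0$ set
$$u_0=s+\eta f(\cdot+R),\qquad\Psi(t,x)=\psi(t,x+R),\qquad t_R=\frac{2R}{v_2-v},$$
and take $h=M/2$. Then $N_a+\|Z(t)\|\le C\eta$ uniformly in $R$, and in $L^2$
$$\eta^{-1}Z(0)=(f'-f)(\cdot+R)+O(e^{-R}+\eta).$$
By (9), $\frac d{dt}\ip Z\Psi=\ip Z{({\cal L}[0]-{\cal L}[u])\Psi}$. As $\eta\to0$, $u$ tends to $e^{i\nu t}s(x-t)$ in $C([0,t_R];H^1)$. The interval $[v_2t-R,v_3t-R]$ stays at least a distance $R$ from $x=t$. Hence (32) gives
$$\limsup_{\eta\to0}\left|\eta^{-1}\ip{Z(t_R)}{\Psi(t_R)}-1\right|\to0\qquad(R\to\infty).\eqno(33)$$

Suppose that (4) holds with a function $\omega(t)\to0$ in place of $Ce^{-bt}$. If $S_+$ has amplitude $\lambda_+$, then $\partial_xS_++(\lambda_+-\int_x^\infty|S_+|^2)S_+=0$. Since $m=M/2-\int_x^\infty\rho$, at time $t_R$ we obtain
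$$Z=(M/2-\lambda_+)S_++O(\eta\,\omega(t_R))\quad\hbox{in }L^2(x>vt_R).$$
On this half-line $S_+$ is close to $u$, so its norm is bounded below. It follows that $|M/2-\lambda_+|\le C\eta$. Therefore, at time $t_R$,
$$\limsup_{\eta\to0}\eta^{-1}|\ip Z\Psi|\le C\Big(\omega(t_R)+\int s(x-t_R)|\Psi|\,dx+\|\Psi\|_{L^2(x<vt_R)}\Big).$$
By (32) and $v_2t_R-R=vt_R+R$, the right side tends to zero as $R\to\infty$. This contradicts (33) and proves (iii).

\head{5. Conclusions}

We have shown that the sech waves of the cmKdVI equation attract all nearby finite-energy solutions, in the sense of (3). The same holds for the GNLS equation at all speeds above $1/3$. The proof needs no spectral hypothesis and no closeness to an integrable equation.

In the same range, (29) shows that the amplitude-phase ansatz misses no nearby solitary wave or breather. If a solution with $\delta\le\delta_0$ is periodic in time up to translation and phase, then $g$ is periodic and square integrable. So $z=0$, and $w=0$ by (23).

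For $3\lambda^2\le\nu^2$ the waves are still orbitally stable, but part (iii) rules out a uniform rate of convergence on any half-line $x>vt$ with $v<\lambda^2$. We have not decided whether these slower pulses attract nearby solutions in a weaker sense, for example on bounded intervals around their centre.

\end{document}
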